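# Wave catastrophes of every order in nonintegrable Bose-Hubbard dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the wave catastrophes of the Bose-Hubbard model at large particle number $N$ for any fixed number $M$ of modes. The interaction is on at all times and integrability is not used. After a sudden quench the fully connected lattice has foci of corank $M-1$, whose leading generating functions we find in closed form. For three sites they include the elliptic umbilic. The linear trimer produces the $X_9$ catastrophe with an explicit modulus, and all three of its real subfamilies occur. The trimer also has singularities higher than $X_9$: at one attractive coupling a Fock state refocuses with a peak probability of order at least $N^{-2/3}$, compared with $N^{-1}$ for $X_9$. Finally, we prove that a catastrophe can be produced with its complete unfolding, by a number of quenches independent of $N$, if and only if its corank is at most $M-1$.

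## I. Introduction

Experiments on ultracold atoms can follow site occupations after a quench [1], and focusing in the Fock space of a single bosonic mode has now been demonstrated [2]. A generic focus is a caustic. Its shape is classified by catastrophe theory, and it is dressed by a universal diffraction pattern [3]. Folds and cusps in Fock space were identified in two-mode systems in Refs. [4,5].

Kirkby, Yee, Shi and O'Dell [6] extended this picture to the nonintegrable Bose-Hubbard (BH) trimer. They recognized umbilic patterns in numerical wavefunctions and proposed $X_9$ as the organizing centre. Their analytic mapping uses $\delta$-kicked interactions and the quantum phase model, with mode depletion added to first order. For constant interactions their identification is qualitative.

Later work has treated sine-Gordon dynamics [7], dynamical phase transitions [8], Airy scaling in perturbed spin chains [9], superfluid dam breaks [10] and noninteracting multiport interferometers [11]. The semiclassical Fock-space propagator [12] covers chaotic systems, but diverges on caustics. To our knowledge, no catastrophe of corank two or more has been derived for the full interacting BH model, and it has not been determined which ones can occur.

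Here we do both. The type of a focus depends on finitely many derivatives of the mean-field flow along one ray. When that ray is the uniform condensate, they can be computed exactly, however chaotic the rest of phase space is. Our tools are standard: propagation of Lagrangian states [13–15], Birkhoff normal forms [16] and geometric control [17]. The normal form of the symmetric trimer was used earlier by Itin and Schmelcher [18] to study its spectrum.

Section II introduces the model, and Sec. III relates the exact wavefunction to a diffraction integral. Section IV treats fully connected lattices and Sec. V derives $X_9$. Section VI goes beyond $X_9$ and gives the classification. We conclude in Sec. VII. Three appendices contain the proofs.

## II. The $M$-mode Bose-Hubbard model

With $\hbar=1$, the Hamiltonian is

$$
\hat H=-\sum_{i<j}J_{ij}(\hat a_i^\dagger\hat a_j+\hat a_j^\dagger\hat a_i)+\sum_j\epsilon_j\hat n_j+\frac U2\sum_j\hat n_j(\hat n_j-1). \tag{1}
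$$

We take $N/M$ to be an integer and define

$$
d=M-1,\qquad \nu=\frac NM+\frac12,\qquad g=U\nu,\qquad m_j=n_j-\frac NM,\qquad x=\frac m\nu .
$$

The limit $\nu\to\infty$ is taken with $M$ fixed and with the couplings and time bounded. The vector $x$ and the conjugate phases $\theta$ lie in the $d$-dimensional space $V$ of vectors whose components sum to zero. The Fock amplitudes $\psi(m)$ define $\tilde\psi(\theta)=\sum_m\psi(m)e^{\mathrm im\cdot\theta}$ on a torus of volume $\mathcal V=(2\pi)^d/\sqrt M$.

In terms of $z_j=\sqrt{1+x_j}\,e^{\mathrm i\theta_j}$, the mean-field Hamiltonian is

$$
\mathcal H=-\sum_{i<j}J_{ij}(z_i\bar z_j+\bar z_iz_j)+\sum_j\epsilon_j|z_j|^2+\frac g2\sum_j|z_j|^4 , \tag{2}
$$

and its rays obey $\dot\theta=\partial_x\mathcal H$, $\dot x=-\partial_\theta\mathcal H$. We drop additive constants.

The matrix element $\sqrt{(n_i+1)n_j}$ of $\hat a_i^\dagger\hat a_j$ equals $\nu\sqrt{(1+x_i)(1+x_j)}$, evaluated midway between the two Fock states. Hence $\hat H/\nu$ is exactly the Weyl quantization of $\mathcal H$, with Planck constant $1/\nu$, in the interior of Fock space (all $x_j>-1$).

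We use two kinds of initial state. Each has a fixed envelope $A$ with $A(0)\ne0$ and an associated surface $\Lambda_0$ of initial conditions.

- **Number-like states** have $\tilde\psi=A(\theta)$ with $A$ smooth, and $\Lambda_0=\{x=0\}$. The Fock state with equal populations is $A=1$. Fourier coefficients outside Fock space are $O(\nu^{-\infty})$ and are dropped.
- **Phase-like states** have $\psi=\nu^{-d/2}A(x)$ with $A$ bounded and smooth near $0$, and $\Lambda_0=\{\theta=0\}$. Constant $A$ gives the equal superposition of Fock states used in Ref. [6].

We call a state *apertured* if $A$ is smooth and supported in a sufficiently small neighbourhood of $0$, independent of $N$.

## III. Wave catastrophes

Suppose that the ray from the origin $\theta=x=0$ stays in the interior and is back at the origin at time $t$. Suppose also that the nearby part of $\Lambda_0$ has become a graph

$$
x=\nabla S(\theta),\qquad S(0)=0. \tag{3}
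$$

Then $S(\theta)-x\cdot\theta$ is the generating function of the caustic and $S$ is its germ. The corank is the dimension of the kernel of the Hessian of $S$ at $0$.

Choose orthonormal coordinates on $V$ and weights $w_1,\dots,w_d\in(0,\frac12]$. Write $R^ws=(R^{w_1}s_1,\dots,R^{w_d}s_d)$ and $|w|=w_1+\dots+w_d$. A monomial has weight $e$ if this scaling multiplies it by $R^e$. Let $P$ be a polynomial of weight one, and let $\Phi$ be $P$ plus terms of lower weight. Let $\delta>0$ be no larger than any of $w_1,\dots,w_d$, and such that no monomial has weight in $(1,1+\delta)$.

**Theorem 1.** Let the time and couplings converge as $\nu\to\infty$, within a smooth family for which Eq. (3) holds. Assume that the Taylor coefficients of $\nu S(\nu^{-w}s)$ of weight at most one agree with those of $\Phi$ up to $O(\nu^{-\delta})$. Put $y=\nu^{-w}m$. Then there are constants $b_\nu$, whose modulus has a positive limit, with the following properties.

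(a) If the state is apertured and $P$ has no real critical point other than $0$, then, uniformly for bounded $y$,

$$
\psi(m,t)=\frac{b_\nu}{\mathcal V}\,\nu^{-|w|}\left[\int_V e^{\mathrm i[\Phi(s)-y\cdot s]}\,ds+O(\nu^{-\delta})\right]. \tag{4}
$$

(b) For every number-like or phase-like state and every $P$, the same limit holds after coarse graining. If $f(y)=\int\phi(s)e^{\mathrm iy\cdot s}ds$ with $\phi\in C_c^\infty(V)$, then

$$
b_\nu^{-1}\sum_m f(y)\,\psi(m,t)\longrightarrow\int_V\phi(s)\,e^{\mathrm i\Phi(s)}ds . \tag{5}
$$

In particular, $\max_m|\psi(m,t)|^2\ge C\nu^{-2|w|}$ for some $C>0$ and all large $\nu$.

The proof, in Appendix A, adapts the usual theory of oscillatory integrals [14] to Fock space. The aperture excludes distant rays that happen to arrive with the same populations. Part (b) shows that such rays cannot cancel the focus. For comparison, a state spread evenly over Fock space has probabilities of order $\nu^{-d}$.

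The lattice spacing in $y$ tends to zero. The discreteness of Fock space therefore leaves the amplitude and fringe exponents of these catastrophes unchanged.

## IV. Caustics in fully connected lattices

For a single quench we set $\epsilon_j=\sum_iJ_{ij}$, which is an irrelevant constant if all sites are equivalent. Then

$$
\mathcal H=\sum_{i<j}J_{ij}|z_i-z_j|^2+\frac g2|x|^2,
$$

and the origin is a fixed point. With $L$ the graph Laplacian, the quadratic and cubic terms are

$$
\mathcal H_2=\theta\cdot L\theta+\tfrac14x\cdot(L+2g)x,
$$

$$
\mathcal H_3=\tfrac12\sum_{i<j}J_{ij}(x_i+x_j)\left[(\theta_i-\theta_j)^2-\tfrac14(x_i-x_j)^2\right]. \tag{6}
$$

For each eigenvalue $\lambda>0$ of $L$ on $V$ we assume $\mu=\lambda+2g>0$. The Bogoliubov frequency is $\omega=\sqrt{\lambda\mu}$, and we put $\eta=\sqrt{\lambda/\mu}$.

When all $J_{ij}=J$, every mode has $\lambda=MJ$, so all directions focus at once. Write $u=\eta^2=MJ/(MJ+2g)$ and $\sigma_k=\sum_j\theta_j^k$.

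**Theorem 2.** Let $t_l=l\pi/(2\omega)$, with $l$ odd for phase-like states and even for number-like states. At time $t_l$ the germ has corank $M-1$ and

$$
S=\frac{u(2u-1)}3\left(1-\cos\frac{l\pi}2\right)\sigma_3+O(|\theta|^4). \tag{7}
$$

If $l$ is a multiple of four, then

$$
S=\frac{g\,u\,t_l}{16}\left[(1+6u-15u^2)\Big(\sigma_4-\frac{\sigma_2^2}M\Big)+\frac{4(1+3u)}M\sigma_2^2\right]+O(|\theta|^5). \tag{8}
$$

Near $t_l$ the quadratic part of $S$ is $-\eta\tan[\omega(t-t_l)]\,\sigma_2$.

These coefficients are exact in $g$. They are derived in Appendix B.

### A. The elliptic umbilic and its higher analogues

At a critical point of $\sigma_3$ on $V$, all $\theta_j^2$ are equal. For odd $M$, the constraint $\sum\theta_j=0$ then forces $\theta=0$. Thus for odd $M$, $g\ne MJ/2$ and $l$ not a multiple of four, Theorem 1(a) applies with all weights equal to $1/3$. The focal probability scales as $N^{-2(M-1)/3}$. The Milnor number, which counts the coalescing real and complex rays, is $2^{M-1}$.

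For the trimer we use the basis $e_X=(1,0,-1)/\sqrt2$, $e_C=(1,-2,1)/\sqrt6$, in which $\sqrt6\,\sigma_3=3\theta_X^2\theta_C-\theta_C^3$. At $t=t_l+\nu^{-1/3}\tau$, Eq. (4) holds with $\delta=1/3$ and

$$
\Phi=\frac{u(2u-1)}{3\sqrt6}\left(1-\cos\frac{l\pi}2\right)(3s_X^2s_C-s_C^3)-3J\tau\,(s_X^2+s_C^2). \tag{9}
$$

This is the canonical elliptic umbilic, completely unfolded by time and the two population differences. For $N=150$ and $U=0.01J$ we have $Jt_1\approx0.45$, close to the time $Jt=0.47$ at which Ref. [6] displays the focus.

### B. Quartic foci

For $g\ge MJ/2$ we have $u\le\frac12$. The quartic in Eq. (8) is then positive definite, because $\sigma_4\ge\sigma_2^2/M$. Theorem 1(a) applies for every $M$ with weights $1/4$, and the focal probability scales as $N^{-(M-1)/2}$.

For $M=3$ the identity $\sigma_4=\sigma_2^2/2$ gives, at any allowed $g$,

$$
S=\frac{g\,u\,t_l}{32}\,(3+10u-5u^2)\,(\theta_X^2+\theta_C^2)^2+O(|\theta|^5). \tag{10}
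$$

This quartic is circular even though mode depletion is fully included. A proper $X_9$ at the centre of Fock space requires a lattice without threefold symmetry.

## V. The $X_9$ catastrophe

The $X_9$ germ is $\pm s_X^4+Ks_X^2s_C^2+s_C^4$, where $K=\pm2$ is excluded for the upper sign. The subfamilies ${}^0X_9$, ${}^2X_9$ and ${}^4X_9$ are labelled by the number of real lines on which it vanishes [19].

Take $J_{12}=J_{23}=J$, $J_{13}=J'\ge0$ and $g>0$. The normal modes are $e_X$ and $e_C$, with $\lambda_X=J+2J'$ and $\lambda_C=3J$. Define

$$
\alpha=\frac{\lambda_X}{2g},\qquad\beta=\frac{\lambda_C}{2g},\qquad\Delta=4\alpha(1+\alpha)-\beta(1+\beta),\qquad Q=\frac{(2\alpha+\beta)^2}\Delta .
$$

**Theorem 3.** Let $r=\omega_C/\omega_X$ be rational and different from $1$ and $2$, and let $T$ be a common period of the two modes. For number-like states the germ at time $T$ is

$$
S=gT\,(c_X\theta_X^4+c_{XC}\theta_X^2\theta_C^2+c_C\theta_C^4)+O(|\theta|^5), \tag{11}
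$$

where

$$
\begin{aligned}
c_X&=\frac1{96(1+\alpha)^2}\left[12\alpha+56\alpha^2-\beta-\frac{2\beta(1+4\alpha)^2}{1+\beta}-\beta Q\right],\\
c_{XC}&=\frac\beta{24(1+\alpha)(1+\beta)}\left[\frac{(1+4\alpha)(1+4\beta)}{1+\beta}+2+2Q\right],\\
c_C&=\frac{\beta(3+16\beta+8\beta^2)}{32(1+\beta)^3}.
\end{aligned} \tag{12}
$$

The proof is in Appendix B. Unless $c_X=0$ or $c_{XC}^2=4c_Xc_C$, this is $X_9$ with modulus $K=c_{XC}/\sqrt{|c_X|c_C}$. Equation (4) then holds with weights and $\delta$ equal to $1/4$, so the focal probability scales as $N^{-1}$.

Near the focus, the quadratic part of $S$ is $-\eta_X\tan(\omega_Xt)\theta_X^2-\eta_C\tan(\omega_Ct)\theta_C^2$. Since $dr/dg\ne0$, shifts of $t$ and $g$ of order $\nu^{-1/2}$ control these two terms independently. Together with the populations, they give a four-dimensional section of $X_9$.

For the linear trimer, $J'=0$, we have $\beta=3\alpha$ and $r^2=3(1+3\alpha)/(1+\alpha)$. Then

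$$
K=\frac{4\,\mathrm{sgn}(1-5\alpha)\,(3+57\alpha+88\alpha^2-240\alpha^3)}{\sqrt{3\,|\Pi(\alpha)|\,(1+16\alpha+24\alpha^2)}}, \tag{13}
$$

where $\Pi=(1-5\alpha)(3-55\alpha-328\alpha^2-360\alpha^3)$ has the sign of $c_X$. Substitution gives an example of each subfamily.

| $g/J$ | $r$ | $\omega_XT/2\pi$ | sign of $c_X$ | $K$ (rounded) | subfamily |
|---|---|---|---|---|---|
| $11/26$ | $5/2$ | 2 | $+$ | $0.87$ | ${}^0X_9$ |
| $203/26$ | $11/6$ | 6 | $-$ | $9.54$ | ${}^2X_9$ |
| $18/13$ | $15/7$ | 7 | $+$ | $-2.22$ | ${}^4X_9$ |

The trimer is therefore not confined to the subfamily ${}^0X_9$ found in the kicked model [6].

For $\alpha>1/5$ we have $c_X>0$, and $K$ runs continuously from $-\infty$ to $8/3$. Rational values of $r$ occur at a dense set of $\alpha$. A rotation by $\pi/4$ maps any $K>2$ to $(12-2K)/(2+K)\in(-2,2)$. Hence the moduli produced by a single quench are dense in the whole family with the upper sign.

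## VI. Beyond $X_9$

### A. A single quench

The coefficient in Eq. (10) vanishes at $u=1+\frac25\sqrt{10}$. This corresponds to an attractive interaction at which the condensate is still stable. Appendix B shows that the quintic term vanishes there too.

**Theorem 4.** For the equilateral trimer with $g=(\sqrt{10}-4)J$, the germ of a number-like state at $t=2\pi/\omega$ is $O(|\theta|^6)$. For the initial Fock state $|N/3,N/3,N/3\rangle$ there is a constant $C>0$ such that, for large $N$,

$$
\max_m|\psi(m,t)|^2\ge C\,N^{-2/3}. \tag{14}
$$

The bound follows from Theorem 1(b) with weights $1/6$ and needs no aperture. A germ of two variables that starts at degree six or higher has Milnor number at least 25, whereas $X_9$ has Milnor number 9. Milnor numbers cannot increase under small deformations [20], so this focus is not contained in the unfolding of $X_9$.

### B. Sequences of quenches

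**Theorem 5.** Fix a connected lattice of $M\ge2$ sites, a coupling $g\neq0$ and an integer $k\ge2$. Let $P$ be any polynomial on $V$ with terms of degree $2$ to $k$. There is a finite sequence of quenches of the tilts $\epsilon_j$ and bond strengths $J_{ij}\ge0$, independent of $N$ and with $g$ constant throughout, after which number-like states have

$$
S=P+O(|\theta|^{k+1}).
$$

All Taylor coefficients of degree $2$ to $k$ can be varied independently near these values by smoothly adjusting the durations. The conclusions of Theorem 1 apply to this evolution.

The proof is in Appendix C. It draws on the generation of polynomial Hamiltonians from one nonlinearity [21], on the control of Hamiltonian maps [22] and on group averaging from dynamical decoupling [23].

A germ with finite Milnor number is fixed, up to a change of variables, by a finite Taylor polynomial, and finitely many monomials unfold it completely [20]. If its corank is at most $d$, adding squares of the unused variables makes it a germ on $V$. Theorem 5 then realizes it, and the populations supply the linear unfolding terms. Conversely, the rays form a $d$-dimensional family, so the corank cannot exceed $d$. Therefore *a catastrophe can occur in the interior of $M$-mode Fock space if and only if its corank is at most $M-1$.*

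For a weighted homogeneous germ, choose $k$ large enough to include every monomial of weight at most one. Give each unfolding monomial of weight $e\le1$ a coefficient proportional to $\nu^{e-1}$. Equation (4) then yields the canonical diffraction integral. In the trimer this covers the entire $A$ and $D$ series, $E_6$, $E_7$, $E_8$, and $X_9$ with any modulus and all seven control parameters.

## VII. Conclusions and experimental perspectives

Nonintegrability does not prevent an analytic mapping of BH dynamics onto wave catastrophes. A single quench of the trimer produces the elliptic umbilic, every real subfamily of $X_9$, and a focus more singular than $X_9$. For sequences of quenches, corank is the only restriction.

Several predictions need only population measurements: the focal times, the scaling of the peaks with $N$, and the inversion of the threefold pattern of Eq. (9) as $g$ passes through $3J/2$.

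The results are asymptotic at fixed $M$ and time. The pointwise formula (4) is proved for apertured states. For an exact Fock state we have proved the coarse-grained formula and the lower bound on the peak. Theorem 5 gives no estimate of the number of quenches required. Caustics on the boundary of Fock space and long-time twinkling statistics are not treated.

## Appendix A: Derivation of the diffraction integral

We use two standard facts about a Weyl-quantized Hamiltonian on the torus. The symbol is real, smooth and compactly supported, may have an expansion in $1/\nu$, and may be piecewise smooth in time. Both facts hold uniformly for bounded times and compact sets of parameters.

1. **WKB propagation** [13,14]. A Lagrangian state with compactly supported amplitude evolves into a Lagrangian state on the transported surface. If this surface is the graph of $\nabla S$, then up to a constant phase $\tilde\psi=b\,e^{\mathrm i\nu S}+O(\nu^{-\infty})$. Here $b=b_0+O(1/\nu)$ with all derivatives, and $|b_0|^2d\theta$ is the transported initial density.
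2. **Egorov's theorem** [24]. A state of polynomially bounded norm that is localized at one phase-space point, up to $O(\nu^{-\infty})$, remains so localized at the image of that point under the flow.

To apply them, cut off $\mathcal H$ outside an interior region containing the relevant rays. The evolved states are $O(\nu^{-\infty})$ wherever the modified operator differs from $\hat H$. Both operators have norm $O(\nu)$, so by Duhamel's formula the cutoff changes the evolution by $O(\nu^{-\infty})$.

**Part (a).** Apertured states are Lagrangian on $\Lambda_0$; for phase-like states this follows from Poisson summation. Fact 1 and the substitution $\theta=\nu^{-w}s$ give

$$
\psi(m,t)=\frac{\nu^{-|w|}}{\mathcal V}\int b(\nu^{-w}s)\,e^{\mathrm i[\nu S(\nu^{-w}s)-y\cdot s]}ds+O(\nu^{-\infty}).
$$

Absorb the constant phase into $b$ and set $b_\nu=b(0)$. On any bounded region of $s$, the integrand differs from $b_\nu e^{\mathrm i(\Phi-y\cdot s)}$ by $O(\nu^{-\delta})$.

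Partition the rest smoothly into shells $s=R^w\xi$, where $R$ is a power of two and $\xi$ lies in a fixed compact set not containing $0$. A small aperture restricts the exact integral to $R\le\varepsilon\nu$. On such a shell Taylor's theorem gives, with all $\xi$-derivatives,

$$
\nu S(\nu^{-w}s)=\Phi(s)+R\,O\big((R/\nu)^\delta\big),\qquad b=b_\nu+O\big((R/\nu)^\delta\big).
$$

Also $\Phi(s)-y\cdot s=R\,[P(\xi)+o(1)]$ as $R\to\infty$.

Interpolate linearly between the exact and limiting phases, and likewise between the amplitudes. Since $\nabla P\ne0$ on the shell, every interpolating phase has $\xi$-gradient at least a constant times $R$, provided $R$ is large and $\varepsilon$ is small. Differentiating in the interpolation parameter produces an amplitude of size $O(\nu^{-\delta}R^{1+\delta})$. Repeated integration by parts then bounds the difference of the two shell integrals by $O(\nu^{-\delta}/R)$, which sums to $O(\nu^{-\delta})$.

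The same integration by parts defines the limiting integral and bounds its shells with $R>\varepsilon\nu$ by $O(\nu^{-\infty})$. This proves Eq. (4).

**Part (b).** The sum in Eq. (5) is the overlap of $\psi$ with the test state $\overline{f(\nu^{-w}m)}$. This state is localized at $x=0$ because $f$ decays rapidly and the weights are less than one. It is localized at $\theta=0$ because $\phi$ has compact support. By fact 2, its backward evolution is also localized at the origin.

We may therefore multiply $A$ by a cutoff equal to one near $0$, at a cost $O(\nu^{-\infty})$. The sum equals $\int\phi(s)\,\tilde\psi(\nu^{-w}s)\,ds$, and fact 1 now gives Eq. (5). Finally, choose $\phi$ so that the limit is nonzero. The lower bound follows from $\sum_m|f(\nu^{-w}m)|=O(\nu^{|w|})$. ∎

## Appendix B: Calculation of the germs

### 1. Quadratic and cubic terms

In each normal mode, the linearized ray ending at $(\theta,0)$ is at $(\theta\cos\omega\tau,\;2\eta\theta\sin\omega\tau)$ a time $\tau$ earlier. At the times in Theorems 2 and 3 these rays start on $\Lambda_0$. Hence Eq. (3) holds and $S$ has no quadratic part. Continuing the linear motion gives the quadratic terms quoted at nearby times.

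The function $\varepsilon^{-2}S(\varepsilon\theta)$ is the stationary action, for the Hamiltonian $\mathcal H_2+\varepsilon\mathcal H_3+\cdots$, of paths from $\Lambda_0$ to the final phase $\theta$. Differentiating at $\varepsilon=0$ gives $S_3=-\int\mathcal H_3\,dt$ along the linearized ray.

On $V$ we have $\sum_{i<j}(\theta_i+\theta_j)(\theta_i-\theta_j)^2=M\sigma_3$. For the fully connected lattice it follows that

$$
S_3=-u\,\sigma_3\int_0^{l\pi/2}\sin\chi\,(\cos^2\chi-u\sin^2\chi)\,d\chi ,
$$

which is Eq. (7).

### 2. Quartic terms at a full period

We write $O(k)$ for terms of degree at least $k$ in the phase-space variables. If the cubic Hamiltonian has no resonant terms, a canonical transformation tangent to the identity brings $\mathcal H$ to the Birkhoff form $\mathcal H_2+Z_4+O(5)$, with $\{\mathcal H_2,Z_4\}=0$ [16].

At a common period $T$ the flow of $\mathcal H_2$ is the identity. The full flow is thus $\mathrm{id}+TX_{Z_4}+O(4)$, where $X_{Z_4}$ is the Hamiltonian vector field of $Z_4$. Conjugation by a map tangent to the identity preserves this expression. Therefore

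$$
S(\theta)=-T\,Z_4(\theta,0)+O(5). \tag{B1}
$$

To compute $Z_4$, remove the global phase and write $z_j=z_0+p_j+\mathrm iq_j$, with $p,q\in V$ and $z_0^2=1-(|p|^2+|q|^2)/M$. The coordinates $(q,2p)$ are canonical and equal $(\theta,x)$ to first order. Let $\rho$ be the projection onto $V$ of the vector with components $p_j^2+q_j^2$. Then $x=2z_0p+\rho$, and the hopping energy is exactly $q\cdot Lq+p\cdot Lp$. The cubic and quartic terms of $\mathcal H$ are

$$
h_3=2g\,p\cdot\rho,\qquad h_4=\frac g2|\rho|^2-\frac{2g}M|p|^2(|p|^2+|q|^2).
$$

If the cubic function $\chi$ generates the transformation that removes $h_3$, the new quartic term is $h_4+\frac12dh_3(X_\chi)$. The value $Z_4(\theta,0)$ is its time average along the linear ray, which in each mode is $q=\theta\cos\omega t$, $p=-\eta\theta\sin\omega t$. Along this ray, $X_\chi$ is the second-order forced response.

Consider a forcing component $\partial_ph_3=F\cos\Omega t$, $\partial_qh_3=G\sin\Omega t$ in one mode. The equations $\dot q=\mu p+\frac12F\cos\Omega t$ and $\dot p=-\lambda q-\frac12G\sin\Omega t$ give

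$$
p=\frac{\lambda F+\Omega G}{2(\Omega^2-\omega^2)}\cos\Omega t,\qquad q=\frac{\mu G+\Omega F}{2(\Omega^2-\omega^2)}\sin\Omega t .
$$

Its contribution to $Z_4$ is

$$
\frac{\lambda F^2+2\Omega FG+\mu G^2}{8(\Omega^2-\omega^2)}\quad(\Omega\ne0),\qquad-\frac{F^2}{4\mu}\quad(\Omega=0). \tag{B2}
$$

### 3. Fully connected lattice

Let $\zeta$ be the projection of $(\theta_j^2)_j$ onto $V$, so that $D=|\zeta|^2=\sigma_4-\sigma_2^2/M$. The forcing is

$$
\partial_ph_3=g\zeta\,[1+3u+(1-3u)\cos2\omega t],\qquad\partial_qh_3=-2g\eta\,\zeta\sin2\omega t. \tag{B3}
$$

It is nonresonant. Using $2g=\mu(1-u)$, the average of $h_4$ and the contributions from $\Omega=0$ and $\Omega=2\omega$ are, respectively,

$$
\frac g{16}(3+2u+3u^2)D-\frac{gu(1+3u)}{4M}\sigma_2^2,
$$

$$
-\frac g8(1-u)(1+3u)^2D,\qquad\frac g{16}(1-u)(3u^2+6u-1)D .
$$

The coefficients of $D$ sum to $gu(15u^2-6u-1)/16$. Equation (B1) gives Eq. (8), which completes the proof of Theorem 2. ∎

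### 4. Trimer with reflection symmetry

Here

$$
\sqrt6\,\rho=(p_X^2+q_X^2-p_C^2-q_C^2)\,e_C+2(p_Xp_C+q_Xq_C)\,e_X .
$$

Put $u=\eta_X^2=\alpha/(1+\alpha)$ and $v=\eta_C^2=\beta/(1+\beta)$.

Mode $C$ is driven by two terms of the form (B3). One has $\zeta=\theta_X^2/\sqrt6$ and the parameters of mode $X$. The other has $\zeta=-\theta_C^2/\sqrt6$ and the parameters of mode $C$. Mode $X$ is driven at $\Omega_\pm=\omega_C\pm\omega_X$, with

$$
(F_\pm,G_\pm)=\frac{2g}{\sqrt6}\,\theta_X\theta_C\,(f_\pm,-\gamma_\pm),\qquad f_\pm=1\mp3\eta_X\eta_C,\qquad\gamma_\pm=\eta_C\pm\eta_X .
$$

For $r\ne1,2$, the frequencies driving each mode are distinct and nonresonant.

The $\theta_C^4$ coefficient is that of Eq. (10) with $u$ replaced by $v$, which gives $c_C$. For the other two coefficients we list the average of $h_4$ first, then the static response, then the oscillating response:

$$
-96c_X=(3-6u-21u^2)-\frac{2(1+3u)^2}{1+\beta}+\frac{\beta(1-3u)^2-8\alpha(1-3u)+4(1+\beta)u}\Delta,
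$$

$$
-24c_{XC}=[1-5(u+v)-7uv]+\frac{(1+3u)(1+3v)}{1+\beta}+\Sigma .
$$

With frequencies in units of $2g$,

$$
\Sigma=\sum_\pm\frac{\alpha f_\pm^2-2\Omega_\pm f_\pm\gamma_\pm+(1+\alpha)\gamma_\pm^2}{\omega_C(\omega_C\pm2\omega_X)}=-\frac{2(1+\beta+\beta Q)}{(1+\alpha)(1+\beta)} .
$$

The last fraction in $-96c_X$ equals $(4\alpha+\beta-1+\beta Q)/(1+\alpha)^2$. Substituting for $u$ and $v$ gives Eq. (12) and proves Theorem 3. ∎

As a check, $g\,(c_X,c_{XC},c_C)\to\big((J+8J')/64,\;3J/16,\;9J/64\big)$ as $g\to\infty$. These are the coefficients obtained by directly averaging $\frac1{12}\sum_{i<j}J_{ij}(\theta_i-\theta_j)^4$ in the quantum phase model.

### 5. Vanishing of the quintic term

In the equilateral trimer both frequencies are equal, so terms of odd degree are nonresonant. The normal form can be taken to be $\mathcal H_2+Z_4+O(6)$.

Use the complex amplitudes of the two circulating modes. A resonant quartic monomial has angular momentum $0$, $\pm2$ or $\pm4$, and threefold symmetry allows only $0$. Reflection exchanges the two modes. Hence

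$$
Z_4=C_1\mathcal H_2^2+C_2\ell^2,\qquad\ell=q_Xp_C-q_Cp_X,
$$

where $(q,p)$ now denote the normal-form coordinates. Since $\ell=0$ at $p=0$, Eqs. (10) and (B1) give $C_1=0$ at the coupling of Theorem 4.

An initial point $(\theta,0)$ has $p=O(2)$ in these coordinates, so $\ell=O(3)$. The period map is $\mathrm{id}+2TC_2\,\ell X_\ell+O(5)$, and $X_\ell$ rotates $q$ and $p$ separately. The map therefore displaces $q$ by $O(4)$ and $p$ by $O(5)$. Transforming back mixes these displacements only with an extra factor of order $|\theta|$. Thus the final $x$ is $O(5)$, and $S=O(6)$. ∎

## Appendix C: Construction of the quench sequences

Let $W=\sum_j|z_j|^4$. We first allow each tilt, each bond and $W$ to act separately, for positive or negative times. The last step removes this freedom.

**1. The generated algebra.** Let $\mathfrak g$ be the complex Lie algebra that these functions generate under Poisson brackets on the phase space $\mathbb{CP}^d$. Since the lattice is connected, tilts and bonds generate every $z_i\bar z_j$. Hence $\mathfrak g$ is invariant under $U(M)$.

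For $E=z_1\bar z_2$ we have $\{E,|z_1|^2\}=-\{E,|z_2|^2\}=\mathrm iE$, and so

$$
\{E^l,\{E,W\}\}=-4l\,E^{l+1}.
$$

Thus $\mathfrak g$ contains every power $E^l$. The polynomial functions on $\mathbb{CP}^d$ are the direct sum of the irreducible spaces of harmonic polynomials of bidegree $(l,l)$ [25], and $E^l$ is a nonzero element of the $l$th space. Therefore $\mathfrak g$ contains all polynomial functions. These include local coordinates, so they realize any Taylor polynomial at any point.

**2. Control of the Taylor coefficients.** Let $\mathcal J$ be the manifold whose points consist of a base point $\theta_0$ and the derivatives of a function $S$ there of orders $1$ to $k$, with $\nabla S(\theta_0)$ in the interior of Fock space. It is connected.

A Hamiltonian $f$ moves the graph of $\nabla S$ together with its marked point, and so induces a vector field on $\mathcal J$. This assignment is linear and takes Poisson brackets to commutators, up to sign. The value of the field depends only on the Taylor polynomial of $f$ of order $k$ at the marked point.

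Functions $f(\theta)$ change $S$ into $S-tf$, and linear functions of $x$ translate $\theta_0$. Together these span the tangent space of $\mathcal J$. By step 1, the control fields and their brackets span it too.

The Chow–Rashevskii theorem [17] now joins the initial point $(\theta_0,S)=(0,0)$ to the target $(0,P)$ by finitely many flows, staying inside $\mathcal J$. The same rank condition provides, from any point, a sequence of flows whose endpoint is a submersive function of the durations [17]. Append such a sequence, followed by its inverse with the durations held fixed. The target is then a value of the endpoint map at a point where that map is a submersion. Since full rank is an open condition, all durations can be taken nonzero.

**3. Constant interaction and nonnegative hopping.** Tilts may have either sign. A bond changes sign when it is conjugated by a tilt that shifts one of its two phases by $\pi$. Every element of $SU(M)$ is a finite product of tilt and bond flows, up to a global phase.

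The average of $W$ over $SU(M)$ is constant. By Carathéodory's theorem, so is some finite convex combination of its rotated copies. Rotating this combination so that one copy is $W$ itself, we obtain

$$
-W=\sum_a\kappa_a\,W\circ\Gamma_a+\text{const},\qquad\kappa_a>0,\quad\Gamma_a\in SU(M).
$$

The Trotter formula therefore approximates the reversed interaction flow by forward flows conjugated with the $\Gamma_a$. Finally, make all tilt and bond pulses strong and short, leaving $g$ switched on.

On the compact phase space these approximations converge with all derivatives, including those with respect to the durations. By the inverse function theorem, a sufficiently accurate approximation still reaches the target exactly and is still a submersion there. A local right inverse varies the Taylor coefficients independently while keeping $\theta_0=\nabla S(\theta_0)=0$.

**4. The quantum evolution.** The auxiliary rotations $\Gamma_a$ might carry the ray to the boundary of Fock space. We therefore work in the interaction picture with respect to those pulses. They generate exact single-particle transformations whose product is the identity up to a phase, so the final state is unchanged.

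In this picture the ray stays close to that of step 2, and hence in the interior. The rotated interaction is a number-conserving quartic operator whose interior Weyl symbol is $\frac g2W\circ\Gamma(t)+O(1/\nu)$, with a full expansion in $1/\nu$. Appendix A applies, which proves Theorem 5. ∎
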